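\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\psum}{\sideset{}{'}\sum}

\begin{document}

\title[Hecke-Rogers identities for Dyson's rank function]
{The complete list of Hecke-Rogers identities for Dyson's rank function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1944 Dyson conjectured that the rank of a partition explains Ramanujan's
congruences mod $5$ and mod $7$, and in 1954 Atkin and Swinnerton-Dyer proved this.
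In 2020 Garvan gave four identities which express a theta-function times the
two-variable rank function as a Hecke-Rogers series. He deduced the mod $5$
conjecture and asked for a similar treatment mod $7$.
In this paper we determine all identities of this type, for an arbitrary
quasi-periodic meromorphic multiplier. Up to trivial operations there are exactly $28$,
and we give them explicitly. We also solve Garvan's problem, obtaining the mod $7$
conjecture and the whole $7$-dissection of the rank function from Hecke-Rogers series.
\end{abstract}

\maketitle

\section{Dyson's guesses and Garvan's problems}

In 1944 Dyson \cite{Dy} proposed a combinatorial reason why the partition
number $p(5n+4)$ is divisible by $5$ and $p(7n+5)$ by $7$.
The \textit{rank} of a partition is its largest part minus its number of parts.
Write $N(r,t,n)$ for the number of partitions of $n$ whose rank is congruent
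to $r$ mod $t$. Dyson's conjectures are that for all $r$ and all $n\ge0$,
\begin{align}
N(r,5,5n+4)&=\tfrac15\,p(5n+4),\label{eq:D5}\\
N(r,7,7n+5)&=\tfrac17\,p(7n+5).\label{eq:D7}
\end{align}
Atkin and Swinnerton-Dyer \cite{ASD} proved both, using Lambert series and
theta-functions. Later proofs use Appell-Lerch series \cite{HM17},
harmonic Maass forms \cite{Ga19} and Kloosterman sums \cite{Sun}.

Garvan \cite{Ga} found a more elementary route. His main theorem consists of four
identities, each saying that the rank generating function $R(z;q)$ becomes a
Hecke-Rogers series when it is multiplied by a suitable theta-product.
The first comes from \cite{Ga15}, and Ji and Zhao \cite{JZ} gave another proof of it.
Two others rest on a theorem of Bradley-Thrush \cite{BT22}, who later found a
further expansion of the rank function analogous to two of Garvan's \cite{BT24}.
Garvan deduced \eqref{eq:D5}, but did not obtain enough equations for \eqref{eq:D7}.
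He posed the problem of proving \eqref{eq:D7} and the $7$-dissection
of the rank function by this method, and he asked for simple proofs of the four identities.

In this paper we find all identities of this type. We allow any meromorphic
multiplier that is quasi-periodic in $z$, and assume nothing about its modularity.
There are exactly $28$ independent identities, and they have short proofs.
Three more hold after a positive definite theta series is added. One of these three
supplies what was missing mod $7$, and \eqref{eq:D7} then comes down to evaluating
a trigonometric sum at the eight points of a conic.

\section{Hecke-Rogers series}\label{sec:HR}

Our main result is Theorem \ref{thm:main}, which lists the possible multipliers.
The identities themselves are in Theorem \ref{thm:ids} and are proved in this section.
The proof that there are no others is in Section \ref{sec:complete}.

We write $e(x)=e^{2\pi ix}$, $q^a=e(a\tau)$ and $z^a=e(au)$, where $u\in\C$ and
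$\tau$ lies in the upper half-plane $\mathbb H$. Throughout,
$$
y=\operatorname{Im}\tau,\qquad u=\alpha\tau+\beta\quad(\alpha,\beta\text{ real}).
$$
A \textit{$q$-polynomial} is a finite $\C$-linear combination of rational powers of $q$.
We put $\sgn 0=0$, and we use the characters
$\chi_3=\leg{-3}{\cdot}$, $\chi_4=\leg{-4}{\cdot}$ and $\chi=\chi_3\chi_4$,
which are zero off the integers. With $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$ we have
$\eta=q^{1/24}(q;q)_\infty=\sum_{n>0}\chi(n)q^{n^2/24}$.

The generating function for partitions by rank and size is
$$
R(z;q)=\sum_{n=0}^\infty\frac{q^{n^2}}{(zq;q)_n(z^{-1}q;q)_n}.
$$
We normalize it to be odd in $u$. By \cite[Eq.~(2.2)]{Ga},
\begin{equation}\label{eq:Rdef}
\cR(u)=\cR(u,\tau):=\frac{q^{-1/24}R(z;q)}{z^{1/2}-z^{-1/2}}
=\frac1\eta\sum_{n\in\Z}\frac{(-1)^nq^{3n^2/2}}{(zq^n)^{1/2}-(zq^n)^{-1/2}}.
\end{equation}

To speak of all identities we need a precise form of the definition in \cite{An,Ga}.
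A \textit{Hecke-Rogers series} is a finite sum of series
\begin{equation}\label{eq:HRdef}
\sum_{v\in D\cap\Z^2}\psi(v)\,q^{Q(v)}z^{L(v)},
\end{equation}
all converging absolutely for $\alpha$ in some open interval.
Here $\psi$ is periodic in both variables, $Q$ is a rational quadratic polynomial
with indefinite quadratic part, $L$ is a rational polynomial of degree at most one,
and $D$ is defined by finitely many rational linear inequalities.
Each summand may have its own $\psi$, $Q$, $L$ and $D$.

Let $\mathcal P$ be the space of periodic functions $\phi:\Q\to\C$ whose support has
bounded denominators. For rational $M>0$, the \textit{theta-functions of index $M$} are
$$
\Theta_\phi(u)=\sum_x\phi(x)\,q^{Mx^2/2}z^{Mx}\qquad(\phi\in\mathcal P).
$$
We need two families, of index $m/2$ and $s^2/12$ respectively:
$$
A_{m,\psi}(u)=\sum_{n\in\Z}\psi(n)\,q^{n^2/4m}z^{n/2},\qquad
B_{s,\psi}(u)=\sum_{n\in\Z}\psi(n)\,q^{n^2/24}z^{sn/12}.
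$$
In $A_{m,\psi}$ the function $\psi$ is odd and has period $2m$.
In $B_{s,\psi}$ we take $s\in\{2,3,4,6\}$ and $\psi\in\Psi_s$, where
$$
\Psi_2=\Psi_4=\{\chi_4f: f\text{ has period }3\},\quad
\Psi_3=\{\chi_3f: f\text{ has period }4\},\quad \Psi_6=\C\chi .
$$
Each $\Psi_s$ is stable under the shift $n\mapsto n+s$ and under multiplication
by $e(sn/12)$, and the even part of each of its members is a multiple of $\chi$.
By the triple and quintuple product identities,
\begin{align*}
\vartheta(u)&:=A_{2,\chi_4}(u)
 =q^{1/8}(z^{1/2}-z^{-1/2})(zq;q)_\infty(z^{-1}q;q)_\infty(q;q)_\infty,\\
\cE(u)&:=B_{6,\chi}(u)=\eta\,\vartheta(2u)/\vartheta(u).
\end{align*}
Let $V_M$ be the space spanned by the functions in the following table,
and let $V_M=0$ for all other $M$. The dimensions add up to $28$.
$$
\begin{array}{c|cccccccccc}
M&0&\frac13&\frac34&1&\frac43&\frac32&2&\frac52&3&4\\[2pt]\hline
V_M&\eta&B_{2,\psi}&B_{3,\psi}&\vartheta(u)&B_{4,\psi}&A_{3,\psi}&A_{4,\psi}
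&A_{5,\psi}&A_{6,\psi},\ \cE&\vartheta(2u)\\
\dim&1&3&4&1&3&2&3&4&6&1
\end{array}
$$

\begin{theorem}\label{thm:main}
Let $\Phi$ be a meromorphic function on $\C\times\mathbb H$ such that
\begin{equation}\label{eq:quasi}
\Phi(u+K\tau,\tau)=q^az^b\,\Phi(u,\tau)
\end{equation}
for some positive integer $K$ and some $a,b\in\Q$. Then $\Phi\,\cR$ is a
Hecke-Rogers series if and only if
$$
\Phi=z^c\sum_i p_i(q)\,\Theta_i,
$$
where $c\in\Q$, the $p_i$ are $q$-polynomials, and the finitely many $\Theta_i$ lie in a
single space $V_M$.
\end{theorem}

Condition \eqref{eq:quasi} holds for every product or quotient of theta-functions,
multiplied by any meromorphic function of $\tau$.

In the next theorem a prime on a sum means that the terms with $k=n$ are halved, and
$\Lambda(q)=\sum_{d,n\ge1}\chi_3(d)q^{dn}$.

\begin{theorem}\label{thm:ids}
Let $|q|<|z|<1$. For $m=2,3,4,5$ we have
\begin{equation}\label{eq:idA}
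A_{m,\psi}(u)\cR(u)=\psum_{0<k\le n}\psi(n)\chi(k)\,
q^{\frac{n^2}{4m}-\frac{k^2}{24}}\bigl(z^{\frac{n-k}2}+z^{\frac{k-n}2}\bigr).
\end{equation}
For $s=2,3,4$ we have
\begin{align}
B_{s,\psi}(u)\cR(u)&=\sum_{n,k\in\Z}\frac{\sgn k+\sgn(sn-6k)}2\,
\psi(n)\chi(k)\,q^{\frac{n^2-k^2}{24}}z^{\frac{sn-6k}{12}}\label{eq:idB}\\
&\quad-\sum_{\epsilon=\pm1}\sum_{n\in\Z}\sum_{L}\frac{\sgn(2n+1)+\sgn L}2\,
(-1)^n\psi(sn+\epsilon)\,q^{\frac{(36-s^2)n^2}{24}+nL}z^L,\nonumber
\end{align}
where $L$ runs over $\frac12+\frac{s(sn+\epsilon)}{12}+\Z$. In index $3$ and $4$,
\begin{align}
A_{6,\psi}(u)\cR(u)&=\sum_{0<k<n}\psi(n)\chi(k)\,
q^{\frac{n^2-k^2}{24}}\bigl(z^{\frac{n-k}2}+z^{\frac{k-n}2}\bigr)\label{eq:idA6}\\
&\quad+\psi(1)+\bigl(\psi(1)-\psi(3)+\psi(5)\bigr)\Lambda(q)
+\psi(3)\Lambda(q^{1/3}),\nonumber\\
\cE(u)\cR(u)&=\sum_{0<k<n}\chi(n)\chi(k)\,
q^{\frac{n^2-k^2}{24}}\bigl(z^{\frac{n-k}2}-z^{\frac{k-n}2}\bigr)\label{eq:idE}\\
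&\quad-\frac{1+z}{1-z}-2\sum_{n,l\ge1}q^{nl}(z^l-z^{-l}),\nonumber\\
\vartheta(2u)\cR(u)&=\sum_{0<k<3n/2}\chi_4(n)\chi(k)\,
q^{\frac{3n^2-k^2}{24}}\bigl(z^{\frac{2n-k}2}+z^{\frac{k-2n}2}\bigr).\label{eq:id4}
\end{align}
In index $6$ and $9$ there are three identities with an extra term:
\begin{align}
A_{3,\psi}(2u)\cR(u)&=\psum_{0<k\le n}\psi(n)\chi(k)\,
q^{\frac{2n^2-k^2}{24}}\bigl(z^{\frac{2n-k}2}+z^{\frac{k-2n}2}\bigr)
+\tfrac12\theta_\psi\,\cE(u),\label{eq:id6}\\
\vartheta(3u)\cR(u)&=\psum_{0<k\le n}\chi_4(n)\chi(k)\,
q^{\frac{3n^2-k^2}{24}}\bigl(z^{\frac{3n-k}2}+z^{\frac{k-3n}2}\bigr)
+\tfrac12\cE(u)^2,\label{eq:id9}
\end{align}
where $\theta_\psi=\psi(1)\sum_{n\in\Z}q^{n^2}+\psi(2)\sum_{n\in\Z}q^{(n+1/2)^2}$.
\end{theorem}

\begin{remark}
Garvan's four multipliers are $\vartheta(u)$, $\vartheta(2u)$, and the members
$\vartheta(u,\tau/2)$ and $\vartheta(2u,2\tau)$ of $V_2$. For $m=2$, the form
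\eqref{eq:idA} of his identity is that of \cite[Theorem 1.1]{JZ}.
The identity of index $0$ is \eqref{eq:Rdef}, with each term expanded as a geometric series.
Equations \eqref{eq:idB}--\eqref{eq:idE} are expansions in Appell-Lerch series, and
overlap with those in \cite{HM14,HM17}. Single cases may also follow
from the general formulas of \cite{BT22,BT24,HM14}, and we claim no priority for
any case treated there.
The cases $m=3$ and $m=5$ belong to the fields $\Q(\sqrt2)$ and $\Q(\sqrt{30})$,
which do not occur in \cite{Ga}.
\end{remark}

For rational $M$ define
$$
(S_Mf)(u)=q^{M/2}z^Mf(u+\tau),\qquad\text{so that}\qquad
S_{M+M'}(fg)=S_Mf\cdot S_{M'}g .
$$
We omit the subscript when the index is clear. On $\Theta_\phi$ the operator $S$
replaces $\phi(x)$ by $\phi(x-1)$. We give $\cR$ and the monomials
$\mu_k=q^{-k^2/24}z^{-k/2}$ the index $-3$, so that $S\mu_k=\mu_{k+6}$.
The following functional equation is well known. Iterating it to predict a double
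sum is an idea of Hickerson and Mortenson \cite{HM14}.

\begin{lemma}\label{lem:fe}
We have $\cR+S\cR=\mu_1-\mu_5$. For every integer $\nu\ge0$,
\begin{equation}\label{eq:iter}
\cR=(-S)^\nu\cR+\sum_{0<k<6\nu}\chi(k)\mu_k
=(-S)^{-\nu}\cR-\sum_{-6\nu<k<0}\chi(k)\mu_k .
\end{equation}
\end{lemma}

\begin{proof}
Put $w=zq^n$. After shifting $n$ by one, we see that $S$ multiplies the $n$th term
of \eqref{eq:Rdef} by $-w^{-3}$. Hence
$$
\eta\,(\cR+S\cR)=\sum_n(-1)^nq^{3n^2/2}\bigl(w^{-1/2}+w^{-3/2}+w^{-5/2}\bigr)
=\eta\mu_1+0-\eta\mu_5
$$
by the pentagonal number theorem. Now iterate, using $\chi(k+6)=-\chi(k)$.
\end{proof}

\subsubsection*{Proof of \eqref{eq:idA} and \eqref{eq:idB}}
Let $H=\Theta_\phi\cR$, where $\Theta_\phi$ has index $M\le3$. For $\nu\in\Z$ let
$h_L(\nu)$ be the mean value of $Hz^{-L}$ on the line $\alpha=\frac12-\nu$.
We want $h_L(0)$, the coefficient of $z^L$ for $|q|<|z|<1$.
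The poles of $\cR$ are at $u=-n\tau+b$ with $n,b\in\Z$, and the residue there is
$(-1)^{n+b}q^{3n^2/2}/(2\pi i\eta)$. The residue theorem gives
\begin{equation}\label{eq:jump}
h_L(n+1)-h_L(n)=(-1)^nc(n,L)\,q^{(3-M)n^2/2+nL},
\end{equation}
where
$$
c(n,L)=\frac1\eta\sum_{x:\ Mx+\frac12-L\in\Z}\phi(x)\,q^{M(x-n)^2/2}.
$$
Fix $\tau$. On the line $\alpha=\frac12-\nu$ we have
$|\Theta_\phi|\ll e^{\pi My\alpha^2}$ and $|S^\nu\cR|\ll e^{-3\pi y\alpha^2}$,
uniformly in $\nu$. Thus
\begin{equation}\label{eq:err}
|\Theta_\phi\cdot S^\nu\cR\cdot z^{-L}|\ll
\exp\bigl(\pi y((M-3)\alpha^2+2L\alpha)\bigr).
\end{equation}
If $M<3$ this tends to $0$ as $\nu\to\pm\infty$. Let $t_k$ be the coefficient of $z^L$
in $\chi(k)\mu_k\Theta_\phi$, so that $t_k=\phi(x)\chi(k)q^{Mx^2/2-k^2/24}$ with
$Mx-k/2=L$. From \eqref{eq:iter} and \eqref{eq:jump} we obtain
\begin{align}
h_L(0)&=\sum_{k>0}t_k-\sum_{n\ge0}(-1)^nc(n,L)\,q^{(3-M)n^2/2+nL},\label{eq:plus}\\
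h_L(0)&=-\sum_{k<0}t_k+\sum_{n<0}(-1)^nc(n,L)\,q^{(3-M)n^2/2+nL}.\label{eq:minus}
\end{align}
We use \eqref{eq:plus} for $L>0$, \eqref{eq:minus} for $L<0$, and their average for $L=0$.

For $A_{m,\psi}$ we have $\phi(x)=\psi(mx)$. The map $x\mapsto2n-x$ changes the sign
of $\phi(x)$ and preserves $Mx$ mod $1$ on the support. So $c(n,L)=0$, and
\eqref{eq:idA} follows.

For $B_{s,\psi}$ we have $\phi(x)=\psi(sx)$, and
$\eta\,c(n,L)=\sum_a\psi'(a)q^{a^2/24}$, where $\psi'(a)$ equals $\psi(sn+a)$ if
$L\in\frac12+\frac{s(sn+a)}{12}+\Z$ and is zero otherwise. The stability
properties of $\Psi_s$ show that $\psi'\in\Psi_s$. Its even part is therefore a
multiple of $\chi$, so $c(n,L)=\psi'(1)+\psi'(-1)$. This gives \eqref{eq:idB}.

\subsubsection*{Proof of \eqref{eq:idA6} and \eqref{eq:idE}}
When $M=3$, the bound \eqref{eq:err} still yields \eqref{eq:plus} for $L>0$ and
\eqref{eq:minus} for $L<0$. As above, $c(n,L)=0$ for $A_{6,\psi}$. For $\cE$ only
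integers $L$ occur, and $c(n,L)=2(-1)^n$. It remains to find the constant term $h=h_0(0)$.
Both multipliers have the form $\sum\psi(n)q^{n^2/24}z^{n/2}$, and expanding
\eqref{eq:Rdef} gives
$$
\eta h=-\sum_{k}\psi(-k)q^{k^2/24}
+\sum_{k}\sum_{\nu\ge1}(-1)^\nu\bigl(\psi(k)-\psi(-k)\bigr)q^{(6\nu+k)^2/24},
$$
with $k$ odd and positive. For $\psi=\chi$ we get $h=-1$, as required.

On the odd integers, an odd $\psi$ of period $12$ is a combination of $\chi_3(n)$,
$\chi_4(n/3)$ and $\chi_4(n)$. For these three functions the coefficient of
$q^{n^2/24}$ in $\eta h$, with $n$ odd and positive, is
$$
(-1)^{\lfloor n/6\rfloor}\chi_3(n)=\chi(n),\qquad \tfrac n3\chi_4(\tfrac n3),\qquad
(1+2\lfloor \tfrac n6\rfloor)\chi_4(n)=\tfrac n3\chi_4(n)+\tfrac23\chi(n).
$$
Since $\eta^3=\sum_{n>0}n\chi_4(n)q^{n^2/8}$, the values of $h$ are
$1$, $\eta(3\tau)^3/\eta$ and $\frac23+\frac13\eta(\tau/3)^3/\eta$.
Now \eqref{eq:idA6} follows from the Lambert series of the cubic theta-functions
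\cite{BBG}:
$$
\eta(3\tau)^3/\eta(\tau)=\Lambda(q^{1/3})-\Lambda(q),\qquad
\eta(\tau/3)^3/\eta(\tau)=1-3\Lambda(q^{1/3})+9\Lambda(q).
$$

\subsubsection*{Proof of \eqref{eq:id4} and \eqref{eq:id6}}
The multipliers in \eqref{eq:id4}, \eqref{eq:id6} and \eqref{eq:id9} have
$M=4,6,9$ and $\phi(x)=\chi_4(4x)$, $\psi(6x)$, $\chi_4(6x)$. Thus
$S\Theta_\phi=\epsilon\Theta_\phi$ with $\epsilon=1,1,-1$. In each case the double
sum on the right is
\begin{equation}\label{eq:G}
G(u)=\sum_{x,k}\frac{\sgn k+\sgn(6x-k)}2\,\phi(x)\chi(k)\,q^{Mx^2/2}z^{Mx}\mu_k ,
\end{equation}
which is entire because $M>3$. The operator $S$ moves $(x,k)$ to $(x+1,k+6)$
and leaves $6x-k$ unchanged. Hence $G+\epsilon SG=\Theta_\phi\cdot(\mu_1-\mu_5)$.
Also $\Theta_\phi$ vanishes at the poles of $\cR$. By Lemma \ref{lem:fe}, the
difference $\Delta=\Theta_\phi\cR-G$ is entire and even, and
$$
S_{M-3}\Delta=-\epsilon\Delta .
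$$

For $M=4$ this means that $\Delta=\sum_{n\text{ odd}}d_nq^{n^2/8}z^{n/2}$ with
$d_{n+2}=-d_n$ and $d_{-n}=d_n$. Taking $n=-1$ gives $\Delta=0$, which is \eqref{eq:id4}.

For $M=6$ we have $\Delta=\sum_{n\text{ odd}}d_nq^{n^2/24}z^{n/2}$ with
$d_{n+6}=-d_n$ and $d_{-n}=d_n$, so $\Delta=d_1\cE$. Let $C$ be the value of
$A_{3,\psi}(u)\cR(u)$ at $u=0$. Then $G(0)=C$ by \eqref{eq:idA}, so
$2\eta d_1=\Delta(0)=2C-C=C$. Since $R(1;q)=1/(q;q)_\infty$,
$$
\eta\,C=\sum_{n>0}n\psi(n)q^{n^2/12}=\eta^2\theta_\psi .
$$
The last equality consists of the two classical limiting cases of the quintuple
product identity \cite{Co}. Thus $d_1=\frac12\theta_\psi$.

\subsubsection*{Proof of \eqref{eq:id9}}
Here $\Delta/\cE^2$ is an even elliptic function with periods $1$ and $\tau$.
The zeros of $\cE$ are simple and lie at the three half-periods. We show that
$\Delta$ vanishes there. For $a=1,3$ put
$$
G_a(u)=\sum_{n,k}\frac{\sgn k+\sgn(n-k)}2\,w(n,k)\,z^{(an-k)/2},\qquad
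w(n,k):=\chi_4(n)\chi(k)\,q^{(3n^2-k^2)/24}.
$$
Then $G=G_3$, and $\vartheta\cR=G_1$ by \eqref{eq:idA}.

At $u=\frac12$ we have $\vartheta(3u)=-\vartheta(u)$ and, term by term, $G_3=-G_1$.
So $\Delta(\frac12)=0$.

At $u=\frac\tau2$ we have $\vartheta(3u)=-q^{-1}\vartheta(u)$. Replacing $n$ by $n-2$
turns $G_3(\frac\tau2)$ into the series for $-q^{-1}G_1(\frac\tau2)$, with
$\sgn(n-k-2)$ in place of $\sgn(n-k)$. The discrepancy is a combination of
$\sum_nw(n,n)$ and $\sum_nw(n,n-2)$. These sums vanish, since their terms change sign under
$n\mapsto-n$ and $n\mapsto-2-n$ respectively. So $\Delta(\frac\tau2)=0$.
As $\Delta(u,\tau+1)=e(\frac1{12})\Delta(u,\tau)$, also $\Delta(\frac{\tau+1}2)=0$.

An even elliptic function has no simple pole at a half-period, so $\Delta/\cE^2$
does not depend on $u$. Finally $G_3(0)=G_1(0)=\eta^2$, and therefore
$\Delta(0)=3\eta^2-\eta^2=\frac12\cE(0)^2$.
Theorem \ref{thm:ids} is now proved, and with it the ``if'' part of
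Theorem \ref{thm:main}.

\section{Proof that the list is complete}\label{sec:complete}

\subsection{Two properties of Hecke-Rogers series}

\begin{lemma}\label{lem:cont}
Let $H$ be a Hecke-Rogers series.
\begin{enumerate}
\item[(i)] For fixed $\alpha$ in its interval of convergence, $|H|\ll y^{-2}$ as $y\to0$.
\item[(ii)] $H$ continues meromorphically to $\C\times\mathbb H$. Its poles are simple and
lie along curves $u=a\tau+b$ with $a,b\in\Q$, and the residues are $q$-polynomials.
The continuation is again a Hecke-Rogers series near every $\alpha$ outside a discrete set.
\end{enumerate}
In particular these continuations form a vector space, which is stable under each $S_M$
and under multiplication by monomials.
\end{lemma}

\begin{proof}
The lattice points in \eqref{eq:HRdef} split into finitely many points,
rays $v_0+nv_1$, and quadrants $v_0+mv_1+nv_2$ $(m,n\ge0)$, on each of which $\psi$ is
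constant. We treat a quadrant with $\psi\neq0$. Points and rays are similar and easier.
Let $Am^2+Bmn+Cn^2$ be the quadratic part of $Q$, so that $B^2>4AC$.
Convergence implies $Q+\alpha L\to\infty$. This forces $A,C\ge0$ and $B>0$, and it forces the
coefficient of $m$ (or $n$) to be positive if $A=0$ (or $C=0$). Hence
$Q+\alpha L\ge\delta(m+n)-O(1)$ for some $\delta>0$, which gives (i).

Cutting the quadrant along its diagonal, we may suppose that $C>0$.
If $A>0$ the series is entire. If $A=0$ we sum over $m$ and obtain
$$
\sum_{n\ge0}\frac{q^{Q(0,n)}z^{L(0,n)}}{1-q^{Bn+B'}z^{l}}\qquad(B',l\in\Q).
$$
This is meromorphic, with poles and residues as stated. If $Bn+B'+l\alpha$ is never
zero, it is negative for only finitely many $n$. We expand those terms as sums over
$m<0$ and the others as before.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $M>0$ and
\begin{equation}\label{eq:fx}
\Phi=\sum_xf_x(q)\,q^{Mx^2/2}z^{Mx},
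\end{equation}
where $x$ has bounded denominator, $f_x$ is periodic in $x$, and each $f_x$ is a
Laurent series with finite principal part in a fractional power of $q$. Let $P$ be a
finite linear combination of monomials in which the highest power of $z$ occurs exactly once.
If $\Phi P$ is a Hecke-Rogers series, then every $f_x$ is a $q$-polynomial.
\end{lemma}

\begin{proof}
We may suppose that the highest term of $P$ is $1$. Fix $x_0$, let $x\to+\infty$ through
a progression on which $f_x=f_{x_0}$, and put $t=Mx$. The coefficient of $z^t$ in $\Phi P$ is
$q^{t^2/2M}\bigl(f_{x_0}(q)+O(q^{\delta t})\bigr)$ for some $\delta>0$.
So it suffices to prove the following for each series \eqref{eq:HRdef}. There is a
constant $B$ such that, for every $X$ and all large $t$, at most $B$ values $Q(v)$
with $L(v)=t$ lie in the window $[t^2/2M,\ t^2/2M+X]$.

This is clear if $L$ is constant. Otherwise we choose rational affine
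coordinates $(t,r)$ with $t=L$, so that $r$ has bounded denominator and either
$$
Q=(bt+b')r+g(t)\quad(b\ne0)\qquad\text{or}\qquad Q=ar^2+g(t)\quad(a\ne0).
$$
In the first case the values of $Q$ are spaced $\gg t$ apart. In the second case, suppose
that $g(t)-t^2/2M$ is not constant. Then $|r|\to\infty$ in the window, and the values
are spaced $\gg|r|$ apart. If $g(t)-t^2/2M$ is a constant $g_0$, then $a<0$ because $Q$ is
indefinite, and only finitely many $r$ satisfy $ar^2+g_0\ge0$.
\end{proof}

\subsection{The rank function near a rational point}

Let $E(t)=2\int_0^te^{-\pi v^2}dv$. We need the following theorem, which is the level
$3$ case of Zwegers's completion of the Appell functions.
It is written out for the rank function in \cite[Section 4]{Br}.

\begin{theorem}[Zwegers \cite{Zw}]\label{thm:zw}
Let
$$
\widehat\cR=\cR-\frac12\sum_{k\in\Z}
\Bigl(\sgn k-E\bigl((\alpha+\tfrac k6)\sqrt{6y}\bigr)\Bigr)\chi(k)\mu_k .
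$$
Then $y^{1/4}e^{3\pi y\alpha^2}|\widehat\cR(u,\tau)|$ is invariant under
$u\mapsto u+1$, $u\mapsto u+\tau$, and
$(u,\tau)\mapsto(\frac u{c\tau+d},\gamma\tau)$ for all
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\Z)$.
\end{theorem}

Given $\gamma$ with $c\ne0$ and real $(\alpha,\beta)\notin\Z^2$, we consider the path
\begin{equation}\label{eq:path}
\tau=\gamma(iY),\qquad u=\alpha\tau+\beta,\qquad Y\to\infty .
\end{equation}
It is the image under $\gamma$ of $(\alpha'iY+\beta',iY)$, where
$(\alpha',\beta')=(a\alpha+c\beta,\ b\alpha+d\beta)$.
On it $y\asymp|\tau-a/c|\asymp1/Y$. A nonzero $q$-polynomial $f$ is entire in
$\tau$, so $\log|f|=O(\log Y)$ on the path.
We write $\|x\|$ for the distance from $x$ to $\Z$.

\begin{lemma}\label{lem:growth}
If $\|\alpha'\|<\frac16$, then
$\log|\cR|=3\pi Y(\frac16-\|\alpha'\|)^2+O(\log Y)$ on the path \eqref{eq:path}.
\end{lemma}

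\begin{proof}
We have $e^{3\pi y\alpha^2}|\mu_k|=e^{3\pi y(\alpha+k/6)^2}$ and
$|\sgn t-E(t)|\le e^{-\pi t^2}$. Hence $\widehat\cR-\cR=O(y^{-1/2})$ on the path.
By Theorem \ref{thm:zw} it remains to estimate $\widehat\cR$ at $(\alpha'iY+\beta',iY)$,
where we may suppose that $|\alpha'|<\frac16$. There $k$ and $\alpha'+k/6$ have the
same sign for $k\ne0$, so $e^{3\pi Y\alpha'^2}|\widehat\cR-\cR|=O(1)$.
Also $R(z;q)\to1$ there, so
$e^{3\pi Y\alpha'^2}|\cR|\asymp e^{3\pi Y(1/6-|\alpha'|)^2}$.
\end{proof}

\subsection{Admissible theta-functions}

Fix $M>0$. We recall the classical transformation theory.
For $\gamma\in SL_2(\Z)$ there is a linear map $\phi\mapsto\phi^\gamma$ of $\mathcal P$ with
\begin{equation}\label{eq:thetatr}
\Theta_\phi\Bigl(\frac u{c\tau+d},\gamma\tau\Bigr)
=(c\tau+d)^{1/2}\,e\Bigl(\frac{Mcu^2}{2(c\tau+d)}\Bigr)\Theta_{\phi^\gamma}(u,\tau).
\end{equation}
Up to scalars, the two standard generators act as multiplication by $e(Mx^2/2)$
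and as the finite Fourier transform with kernel $e(-Mxx')$. We call these operators
$\mathsf T$ and $\mathsf F$. The function $\Theta_\phi(0,\tau)$ is a modular form of weight
$\frac12$ on a congruence subgroup. For $\lambda=(a,b)\in\Z^2$, translation of $u$
by $a\tau+b$ acts by
$$
(U_\lambda\phi)(x)=e\bigl(Mb(x-\tfrac a2)\bigr)\phi(x-a),
$$
and $(U_\lambda\phi)^\gamma$ is a scalar multiple of $U_{\lambda\gamma}\phi^\gamma$.

We call $\phi$ \textit{admissible} if, for every $\gamma$, every $x$ in the support of
$\phi^\gamma$ satisfies
\begin{equation}\label{eq:adm}
\|x\|\ge\tfrac16\qquad\text{and}\qquad 12M\|x\|^2\ge1 .
\end{equation}
The admissible functions form a vector space $W$, which is stable under $\mathsf T$,
$\mathsf F$, $x\mapsto-x$ and all $U_\lambda$.

\begin{lemma}\label{lem:adm}
Let $\Phi=\sum_iq^{a_i}\Theta_{\phi_i}$ be a finite sum with distinct $a_i\in\Q$.
If $\Phi\cR$ is a Hecke-Rogers series, then every $\phi_i$ is admissible.
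\end{lemma}

\begin{proof}
Let $c\ne0$, and let $X$ be the union of the supports of the $\phi_i^\gamma$.
Fix $\alpha\notin\Z$ in the interval of convergence. By the choice of $\beta$ we can
make $\alpha'$ any irrational number with $\|\alpha'\|<\frac16$. On the path
\eqref{eq:path}, equation \eqref{eq:thetatr} gives
$$
|\Phi|\asymp Y^{1/2}\Bigl|\sum_{x\in X}\Bigl(\sum_iq^{a_i}\phi_i^\gamma(x)\Bigr)
e^{-\pi MY(x+\alpha')^2}e(Mx\beta')\Bigr| .
$$
The inner sums are nonzero $q$-polynomials, and exactly one $x\in X$ minimizes
$|x+\alpha'|$. Hence $\log|\Phi|=-\pi MY\min_X(x+\alpha')^2+O(\log Y)$.
By Lemmas \ref{lem:cont}(i) and \ref{lem:growth},
$$
M(x+\alpha')^2\ge3\bigl(\tfrac16-\|\alpha'\|\bigr)^2\qquad(x\in X).
$$
By continuity this holds whenever $\|\alpha'\|<\frac16$. The choice $\alpha'=-x$ rules out
$\|x\|<\frac16$, and the integer $\alpha'$ nearest to $-x$ gives the rest of \eqref{eq:adm}.
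The case $c=0$ follows, because for suitable $K>0$ the matrix
$\left(\begin{smallmatrix}1&0\\K&1\end{smallmatrix}\right)$, which is conjugate to a
translation, fixes each $\phi_i$ up to a scalar.
\end{proof}

\begin{lemma}\label{lem:AB}
If $\phi$ is admissible, then $\Theta_\phi=A_{m,\psi}+B_{s,\psi'}$, where $m=2M$ and
$s=\sqrt{12M}$. The first term is absent unless $m\in\Z$, and the second is absent
unless $s\in\{2,3,4,6\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:adm} the modular function $\Theta_\phi(0,\tau)/\eta$ is bounded at
every cusp, so it is constant. Thus the even part of each $\phi\in W$ is a multiple of
$\phi_0(x)=\chi(sx)$, and is zero if $s$ is irrational.

Suppose that some even part is not zero, so that $\phi_0\in W$.
Then $s\le6$, by \eqref{eq:adm} with $x=1/s$. The even part of $U_{(1,0)}\phi_0$ gives
$\chi(n-s)+\chi(n+s)=C\chi(n)$ for all $n\in\Q$ and some constant $C$. Take $n=s+1$.
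If $\chi(s+1)\ne0$, then $s$ is an even integer. Otherwise $\chi(2s+1)=-1$, and $s$
is $2$ or $3$. So $s\in\{2,3,4,6\}$, and the span of the $U_\lambda\phi_0$ consists
of functions $\psi'(sx)$ with $\psi'\in\Psi_s$. The $U_\lambda$ are unitary for the
inner product $\lim_{X\to\infty}\frac1{2X}\sum_{|x|<X}\phi(x)\overline{\phi'(x)}$.
We subtract from $\phi$ its orthogonal projection on this span. Then every $U_\lambda\phi$
lies in $W$ and is orthogonal to $\phi_0$, and so is odd.

In all cases, then, we may suppose that every $U_\lambda\phi$ is odd. Reflecting gives
$U_\lambda\phi=U_{-\lambda}\phi$, that is, $U_{2\lambda}\phi=\phi$. If $\phi\ne0$, the cases
$\lambda=(1,0)$, $(0,1)$, $(1,1)$ show in turn that $\phi$ has period $2$, that
$mx\in\Z$ on its support, and that $m\in\Z$. Hence $\Theta_\phi=A_{m,\psi}$.
\end{proof}

The symmetry used in the next proof is familiar from the classification of
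$SU(2)$ modular invariants; see \cite{Gan}.

\begin{lemma}\label{lem:large}
If $M>3$ and $\phi\ne0$ is admissible, then $\Theta_\phi$ is a multiple of
$\vartheta(2u)$, a function $A_{3,\psi}(2u)$, or a multiple of $\vartheta(3u)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:AB}, $m=2M>6$ is an integer, and we may regard $W$ as a space of odd
functions $\psi(n)=\phi(n/m)$ on $\Z/2m\Z$. Here $\mathsf T$ multiplies by $e(n^2/4m)$ and
$\mathsf F$ has kernel $e(-nn'/2m)$. Let $J$ be the set of fractions $n/m$ such that
$\psi(n)\neq0$ for some $\psi\in W$. Then $J+1=J$.

Let $ab\equiv1\pmod{4m}$. The $(n,n')$ entry of the invertible matrix
$\mathsf F\mathsf T^a\mathsf F\mathsf T^b\mathsf F$ is
$$
\sum_{r,t\bmod 2m}e\Bigl(\frac{-2nr+a(r-bt)^2-2tn'}{4m}\Bigr).
$$
Replacing $r$ by $r+bt$ and summing over $t$, we see that it vanishes unless
$n\equiv-an'\pmod{2m}$. So if $J$ contains one reduced fraction with a given denominator,
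it contains them all. By \eqref{eq:adm} these denominators lie in $\{2,3,4,5,6\}$.
Let $\ell$ be their least common multiple, so that $\ell\mid m$ and $\ell\mid60$.

Every $\psi\in W$ is supported on multiples of $d=m/\ell$. Since $\mathsf FW=W$, every
$\psi\in W$ has period $2\ell$. The same is true of $\mathsf T\psi$, which forces
$m\mid\ell^2$, that is, $d\mid\ell$. Hence $\Theta_\phi=A_{m',\psi'}(du)$ with $m'=\ell/d$
and $\psi'(n)=\psi(dn)$. We have $m'\ge2$, because $\psi'$ is odd and nonzero.
If $\ell\le6$, then $d\ge2$, and $(m',d)$ is $(2,2)$, $(3,2)$ or $(2,3)$, as claimed.

It remains to exclude the cases $5\mid\ell$ and $\ell=12$. We make two observations.
First, since $\mathsf TW=W$, the restriction of $\psi\in W$ to one class of $n^2$ mod $4m$
lies in $W$. Second, if $\psi\in W$ is nonzero at exactly $r\ge1$ of the points $0<n<m$, then
\begin{equation}\label{eq:m6r}
m\le6r .
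\end{equation}
Indeed $\sum_{0<n<m}\psi(n)\sin(\pi nn'/m)$ vanishes for $0<n'<m/6$ by \eqref{eq:adm}.
It cannot vanish for all of $n'=1,\dots,r$, by a Vandermonde determinant,
since $\sin n'\theta/\sin\theta$ is a polynomial of degree $n'-1$ in $\cos\theta$.

Suppose that $5\mid\ell$. If $25\mid m$, then $2m/5$ is a period, so $J$ contains
$\frac35+\frac25=1$, which is impossible. Otherwise take $\psi$ with $\psi(m/5)\ne0$,
and restrict it to $n^2\equiv(m/5)^2\pmod{4m}$. On its support $5\nmid n$, so $n/m$ has
denominator $5$, and the congruence mod $5$ leaves only $n=m/5$ and $4m/5$ in $(0,m)$.
By \eqref{eq:m6r}, $m=10$. But $2^2\not\equiv8^2\pmod{40}$, so $r=1$, contrary to
\eqref{eq:m6r}.

Suppose that $\ell=12$, so that $\frac14\in J$. If $9\mid m$, then $2m/3$ is a period, so $J$
contains $\frac14+\frac23=\frac{11}{12}$, which is impossible. Otherwise take $\psi$ with
$\psi(m/4)\ne0$, and restrict it to $n^2\equiv(m/4)^2\pmod{4m}$. On its support $3\mid n$,
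which leaves only $n=m/4$, $m/2$ and $3m/4$ in $(0,m)$. By \eqref{eq:m6r}, $m=12$.
But $3^2$, $6^2$ and $9^2$ are distinct mod $48$, so again $r=1$, contrary to \eqref{eq:m6r}.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}}

Suppose that $\Phi\ne0$ satisfies \eqref{eq:quasi} and that $H=\Phi\cR$ is a
Hecke-Rogers series. Put $M=-b/K$. After dividing $\Phi$ by a rational power of $z$,
we may suppose that $S_M^K\Phi=\Phi$ and that $K$ is even. Like $H$ and $\cR$,
the function $\Phi$ has an integer period in both $u$ and $\tau$.
For positive multiples $\nu$ of $K$, equation \eqref{eq:iter} gives
\begin{equation}\label{eq:PhiP}
\Phi P_\nu=H-S^\nu H,\qquad\text{where}\quad P_\nu=\sum_{0<k<6\nu}\chi(k)\mu_k .
\end{equation}
So $\Phi P_\nu$ is a Hecke-Rogers series, by Lemma \ref{lem:cont}.

We first show that $\Phi$ is holomorphic. At any given point $P_\nu\ne0$ for large $\nu$,
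because its last term dominates. By Lemma \ref{lem:cont}(ii), any pole of $\Phi$ is
therefore simple, lies along a curve $u=\alpha\tau+\beta$ with $\alpha,\beta\in\Q$,
and has as residue a quotient of $q$-polynomials. If $(\alpha,\beta)\in\Z^2$, then $H$
has a double pole, which is impossible. Otherwise, comparing residues shows that
$\cR(\alpha\tau+\beta,\tau)$ is a quotient of $q$-polynomials. There is a $\gamma$ with
$c\ne0$ and $\alpha'\in\Z$, and for this $\gamma$ we contradict Lemma \ref{lem:growth}.

Since $e^{-\pi My\alpha^2}|\Phi|$ is doubly periodic in $u$, Liouville's theorem shows
that $M\ge0$, and that $\Phi$ does not depend on $u$ if $M=0$. In that case the residue of
$H$ at $u=0$ shows that $\Phi/\eta$ is a $q$-polynomial, as required.

Now let $M>0$. The Fourier expansion of $\Phi$ has the form \eqref{eq:fx} with
$f_{x+K}=f_x$, where the $f_x$ are holomorphic and periodic in $\tau$.
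For fixed generic $\alpha\in(0,1)$ and $y\to\infty$ we have
$\cR\sim-q^{-1/24}z^{1/2}$, while $|H|$ is bounded by a power of $|q|$.
So the $f_x$ have finite principal parts. By \eqref{eq:PhiP} and
Lemma \ref{lem:sparse} they are $q$-polynomials.
Lemmas \ref{lem:adm}, \ref{lem:AB} and \ref{lem:large} now show that $\Phi$
has the required form, unless $M=6$ or $M=9$.

In these two cases \eqref{eq:id6} and \eqref{eq:id9} show that
$$
\Bigl(p_1\sum_nq^{n^2}+p_2\sum_nq^{(n+1/2)^2}\Bigr)\cE\qquad\text{or}\qquad p_3\,\cE^2
$$
is a Hecke-Rogers series, with $q$-polynomials $(p_1,p_2)\neq(0,0)$ or $p_3\ne0$.
By Lemma \ref{lem:sparse} with $P=1$, either the expression in parentheses or the constant term
$p_3\sum_n\chi(n)^2q^{n^2/12}$ is a $q$-polynomial. This is false, since the gaps
between squares tend to infinity. The proof of Theorem \ref{thm:main} is finished.

\section{Proof of Dyson's rank conjecture mod $7$}\label{sec:D7}

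This section and the next use only the three identities for $\vartheta(au)\cR(u)$
with $a=1,2,3$. As in \cite{Ga}, we sort the terms of a Hecke-Rogers series by
the residue of the exponent. The new point is that a combination of the three multipliers
is supported on a single residue class, so there are no equations to solve.

\subsection{A sum over a conic}

We take $u=\frac87$, so that $z=\zeta=e(\frac17)$ and $z^{1/2}=\omega=e(\frac47)$. Put
$$
\an t=\omega^t-\omega^{-t},\qquad[t]=\omega^t+\omega^{-t},\qquad\text{so that}\quad
\an a[b]=\an{a+b}+\an{a-b}.
$$
Then $\cR=q^{-1/24}R(\zeta;q)/\an1$. For a series $F$ in $q^{1/24}$, let $F^{(c)}$ be
the sum of its terms $q^{t/24}$ with $t\equiv c\pmod7$. For $r\not\equiv0\pmod 7$ and any $t$ let
$$
\vartheta_r=\sum_{n\equiv r\ (7)}\chi_4(n)q^{n^2/8},\qquad\eta_t=\eta^{(t^2)} .
$$
Then $\vartheta_r=\vartheta_r^{(3r^2)}\neq 0$, and
\begin{equation}\label{eq:diss}
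-7\vartheta_r=\sum_{a=1}^3\an{ar}\vartheta(au),\qquad
\eta=\sum_{t=0}^3\eta_t,\qquad\cE=\sum_{t=0}^3[t]\eta_t .
\end{equation}
Recall that $w(n,k)=\chi_4(n)\chi(k)q^{(3n^2-k^2)/24}$. Letting $z\to1$ in
\eqref{eq:idA} with $m=2$ gives a form of Rogers's identity:
\begin{equation}\label{eq:rogers}
\psum_{0<k\le n}w(n,k)=\tfrac12\eta^2 .
\end{equation}

\begin{lemma}\label{lem:master}
For $r\not\equiv0\pmod7$,
\begin{equation}\label{eq:master}
-7\vartheta_r\cR=\psum_{0<k\le n}w(n,k)\,\kappa_r(n,k)+\tfrac12\an{3r}\cE^2,
\end{equation}
where
$\kappa_r(n,k)=\an r[n-k]+\an{2r}\bigl([2n-k]+[n]\bigr)+\an{3r}[3n-k]$.
\end{lemma}

\begin{proof}
The involution $\sigma(n,k)=(2n-k,\,3n-2k)$ preserves $3n^2-k^2$. It also preserves $w$,
because for odd $n$ and $k$ we have $\chi_4(2n-k)=\chi_4(k)$ and
$\chi(3n-2k)=\chi_4(n)\chi_3(k)$. It fixes the line $k=n$ and interchanges the regions
$0<k<n$ and $n<k<3n/2$. So \eqref{eq:id4} can be written as
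$$
\vartheta(2u)\cR=\psum_{0<k\le n}w(n,k)\bigl([2n-k]+[n]\bigr).
$$
Now combine this with \eqref{eq:idA}, \eqref{eq:id9} and \eqref{eq:diss}.
\end{proof}

The following table lists, up to sign, all $(n,k)$ mod $7$ for which
$3n^2-k^2\equiv0$, $3$ or $6$.
$$
\begin{array}{ccl}
\hline
3n^2-k^2&\pm(n,k)&\kappa_1(n,k)\\ \hline
0&(0,0)&2\an1+4\an2+2\an3\\
3&(1,0),\ (2,3)&\an1[1]+\an2([1]+[2])+\an3[3]=\an2\\
3&(0,2),\ (2,-3)&\an1[2]+\an2([0]+[2])+\an3[2]=\an2\\
6&(0,1),\ (1,2)&\an1[1]+\an2([0]+[1])+\an3[1]=\an1+4\an2\\
6&(1,-2),\ (3,0)&\an1[3]+\an2([1]+[3])+\an3[2]=\an1-3\an2\\ \hline
\end{array}
$$
We obtain $\kappa_r(rn,rk)$ from $\kappa_1(n,k)$ by replacing $\omega$ by $\omega^r$.

\subsection{Completing the proof of Dyson's mod $7$ rank conjecture}

The coefficient of $q^n$ in $R(\zeta;q)$ is $\sum_{r=0}^6N(r,7,n)\zeta^r$, and $7\mid24n-1$
exactly when $n\equiv5\pmod7$. Since $1+x+\dots+x^6$ is irreducible,
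\eqref{eq:D7} is equivalent to $\cR^{(0)}=0$.

We take $r=1$ in \eqref{eq:master} and pick out the class $3$. By the table,
$\kappa_1$ has the constant value $\an2$ on this class. By \eqref{eq:diss},
$(\eta^2)^{(3)}=2\eta_1\eta_3$ and $(\cE^2)^{(3)}=2[1][3]\eta_1\eta_3$. Hence by
\eqref{eq:rogers},
$$
-7\vartheta_1\cR^{(0)}=\bigl(\an2+\an3[3][1]\bigr)\eta_1\eta_3
=\bigl(\an2-\an1[1]\bigr)\eta_1\eta_3=0 .
$$
This proves \eqref{eq:D7}.

\begin{remark}
Mod $5$ only $a=1,2$ are needed. With $\omega$ a primitive fifth root of unity, the sum
$\an1[n-k]+\an2([2n-k]+[n])$ vanishes at all the solutions $\pm(1,0)$, $\pm(2,2)$, $\pm(2,-2)$ of
$3n^2-k^2\equiv3\pmod5$, and \eqref{eq:D5} follows term by term.
For a prime $p\ge11$ the argument would need the multiplier $\vartheta(4u)$,
which is not admissible.
\end{remark}

\section{Proof of the mod $7$ rank identity}

The other rows of the table give the rest of the $7$-dissection. The result is
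due to Atkin and Swinnerton-Dyer \cite{ASD}. It is the mod $7$ analog of Ramanujan's
rank identity \cite[Chapter 2]{AB}, for which Garvan asked for a proof by Hecke-Rogers series.

\begin{theorem}\label{thm:diss}
Let $\delta_1=0$ and $\delta_2=\delta_3=1$. Then $\cR^{(0)}=0$, and for $j=1,2,3$,
\begin{align}
\cR^{(4j^2)}&=\frac{\eta_0^2}{\an{3j}\vartheta_j},\label{eq:res}\\
\cR^{(-j^2)}&=\frac{1-[2j]}{\an j}\,\frac{\eta_j\eta_{2j}}{\vartheta_{4j}}
+(-1)^j\an j\,q^{-(7-6j)^2/24}
\Bigl(\frac{R(q^{7j};q^{49})}{1-q^{7j}}-\delta_j\Bigr).\label{eq:nonres}
\end{align}
\end{theorem}

\begin{remark}
The theta quotients here are single products. With $J_b=(q^b;q^b)_\infty$ and
$J_{b,a}=(q^a;q^b)_\infty(q^{b-a};q^b)_\infty J_b$, the triple and quintuple product
identities give $\vartheta_{-r}=-\vartheta_r$, $\eta_0=-q^{49/24}J_{49}$, and
\begin{gather*}
\vartheta_1=q^{1/8}J_{49,21},\qquad \vartheta_2=-q^{25/8}J_{49,7},\qquad
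\vartheta_3=-q^{9/8}J_{49,14},\\
\eta_1=q^{1/24}\frac{J_{49}J_{49,14}}{J_{49,7}},\quad
\eta_2=-q^{25/24}\frac{J_{49}J_{49,21}}{J_{49,14}},\quad
\eta_3=q^{121/24}\frac{J_{49}J_{49,7}}{J_{49,21}}.
\end{gather*}
\end{remark}

\subsubsection*{Proof of \eqref{eq:res}}
We take $r=j$ and the class $0$ in \eqref{eq:master}. Since $(\eta^2)^{(0)}=\eta_0^2$ and
$(\cE^2)^{(0)}=4\eta_0^2$, the first row of the table gives
$$
-7\vartheta_j\cR^{(4j^2)}=\bigl(\an j+2\an{2j}+3\an{3j}\bigr)\eta_0^2 .
$$
The factor in parentheses, multiplied by $\an{3j}$, equals $[j]+[2j]+[3j]-6=-7$.

\subsubsection*{Proof of \eqref{eq:nonres}}
We take $r=4j$, so that $3r^2\equiv-j^2$, and pick out the class $6r^2$. We have
$(\eta^2)^{(6r^2)}=2\eta_{2r}\eta_{3r}$ and
$(\cE^2)^{(6r^2)}=2[2r][3r]\eta_{2r}\eta_{3r}$. The last two rows of the table give
\begin{equation}\label{eq:mock}
-7\vartheta_r\cR^{(-j^2)}=\bigl(\an r+4\an{2r}+\an{3r}[3r][2r]\bigr)\eta_{2r}\eta_{3r}
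-7\an{2r}\Sigma,
\end{equation}
where $\Sigma$ is the sum of $w(n,k)$ over $0<k<n$ with $(n,k)\equiv\pm(r,-2r)$ or
$\pm(3r,0)$ mod $7$. The factor in parentheses is
$$
2\an r+4\an{2r}-\an{3r}=\frac{7([3r]-1)}{\an{2r}}=\frac{7([2j]-1)}{\an j},
$$
and $\eta_{2r}\eta_{3r}=\eta_j\eta_{2j}$.

We evaluate $\Sigma$ by rescaling \eqref{eq:id4}, as Garvan does mod $5$.
The involution $\sigma$ takes the class $(3r,0)$ to $-(r,-2r)$, and
$w(-n,-k)=-w(n,k)$. Since $(r,-2r)\equiv(4j,6j)$,
$$
\Sigma=\sum_{n,k\in\Z}\frac{\sgn(7k+6j)+\sgn(3n-2k)}2\,w(7n+4j,\,7k+6j).
$$
Put $\tilde\tau=49\tau$ and $\tilde u=7j\tau$, with corresponding $\tilde q$ and $\tilde z$. Then
$$
w(7n+4j,7k+6j)=(-1)^jq^{j^2/2}\chi_4(n)\chi(k)\,
\tilde q^{(3n^2-k^2)/24}\tilde z^{\,n-k/2},\qquad
\vartheta_{4j}=-q^{2j^2}\vartheta(2\tilde u,\tilde\tau).
$$
For $k$ prime to $6$ we have $\sgn(7k+6j)=\sgn k$, except when $k=-1$ and $j=2,3$.
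So \eqref{eq:id4}, in the form \eqref{eq:G}, gives
$$
\Sigma=(-1)^jq^{j^2/2}\vartheta(2\tilde u,\tilde\tau)
\bigl(\cR(\tilde u,\tilde\tau)+\delta_j\tilde q^{-1/24}\tilde z^{1/2}\bigr).
$$
By \eqref{eq:Rdef} this is
$$
\Sigma=(-1)^j\vartheta_{4j}\,q^{-(7-6j)^2/24}
\Bigl(\frac{R(q^{7j};q^{49})}{1-q^{7j}}-\delta_j\Bigr).
$$
Substituting into \eqref{eq:mock} we obtain \eqref{eq:nonres}, and
Theorem \ref{thm:diss} is proved.

\section{Conclusion}

Garvan's four identities belong to a list of $28$, and this list is complete.
Two of his identities, together with \eqref{eq:id9}, give the whole dissection of the rank
function mod $7$. This settles Problem 1 of \cite{Ga}, and Section \ref{sec:HR} gives the
simple proofs requested in Problem 2. The following questions are not answered here.
\begin{enumerate}
\item[1.] Is there a combinatorial proof of \eqref{eq:idA} that is uniform in $m$?
\item[2.] Can Theorem \ref{thm:main} be proved without Theorem \ref{thm:zw}?
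\item[3.] What are the complete lists for the overpartition rank and the $M_2$-rank?
\end{enumerate}

\end{document}
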